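# A short proof that model spaces can avoid any prescribed smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malman proved that, for any weight tending to infinity and any modulus of continuity, there is a singular inner function $\theta$ whose model space $K_\theta$ contains no nonzero function of the corresponding smoothness. We give a self-contained proof of less than a page. The function $\theta$ comes from a classical Riesz product, and the theorem follows from one orthogonality relation and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle, and $m$ normalized Lebesgue measure on $\mathbb T$. For an inner function $\theta$, put $K_\theta=H^2\ominus\theta H^2$. Aleksandrov [1] proved that the functions in $K_\theta$ that are continuous on $\overline{\mathbb D}$ are dense in $K_\theta$. The two main results of Malman [7, Theorems 1.4 and 1.3] show that continuity cannot be replaced by any quantitative smoothness condition of the following kinds.

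**Theorem A (Malman).**

**(a)** *Let $(\lambda_n)_{n\ge0}$ be an increasing sequence of positive numbers with $\lambda_n\to\infty$. There is a nonconstant singular inner function $\theta$ such that no nonzero $f\in K_\theta$ satisfies $\sum_n\lambda_n|\hat f(n)|^2<\infty$.*

**(b)** *Let $\omega$ be a modulus of continuity. There is a nonconstant singular inner function $\theta$ such that no nonzero $f\in K_\theta$ satisfies an estimate $|f(z)-f(w)|\le C\omega(|z-w|)$ on $\overline{\mathbb D}$.*

### Previous proofs

The case $\lambda_n=(n+1)^\alpha$, $\alpha>0$, follows from work of Dyakonov and Khavinson [4].

Malman's proof of the general case starts from Ransford's theorem [8] that singular inner functions can decay arbitrarily slowly. That theorem rests on Frostman's construction of measures and on estimates of the Poisson kernel, in a line of argument going back to Shapiro [10]. Malman then builds polynomial approximate inverses of $\theta$, an area weight with large moments, and an auxiliary weight for dominated convergence. Part (b) requires a further embedding lemma.

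Later work treats the finer problem of characterizing the cyclic singular inner functions in growth spaces, under regularity assumptions on the weight. See Limani [5], who gives applications to model spaces, and Bergqvist, Limani and Malman [2]. These arguments use Roberts-type decompositions of measures.

### What is new

We prove directly an explicit inequality from which both parts of Theorem A follow at once. For $f\in H^2$, write

$$
E_N(f)=\Big(\sum_{n>N}|\hat f(n)|^2\Big)^{1/2}.
$$

**Theorem 1.** *Let $N_1,N_2,\dots$ be positive integers with $N_{k+1}\ge 3N_k$. There is a nonconstant singular inner function $\theta$ such that*

$$
|\hat f(j)|\le e^{2^k}E_{N_k}(f)\qquad\text{for all } f\in K_\theta,\ j\ge0,\ k\ge1. \tag{1}
$$

The point is that the constants $e^{2^k}$ do not depend on the sequence $(N_k)$, which may grow as fast as we please.

The proof uses no lower bound for $|\theta|$, no estimate of a measure on arcs, no Bergman space and no auxiliary weight. Beyond the definitions, it needs only weak-* compactness, the Lebesgue decomposition and the Riemann–Lebesgue lemma.

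The measure we use is due to F. Riesz [9]. The device of nearly cancelling a singular measure by a bounded density in the exponent appears, with dyadic averages, in [2]. For a Riesz product the cancellation of low frequencies is exact, so there is no approximation error to estimate.

Section 2 contains the whole proof of Theorem A. Section 3, which is not needed for it, gives two further uses of the construction.

## 2. The proof

For a finite real measure $\nu$ on $\mathbb T$, let

$$
H[\nu](z)=\int_{\mathbb T}\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)=\hat\nu(0)+2\sum_{n\ge1}\hat\nu(n)z^n,\qquad z\in\mathbb D.
$$

Its real part is the Poisson integral of $\nu$, so $\nu\le Cm$ implies $\operatorname{Re}H[\nu]\le C$. If $\nu$ is positive, singular and nonzero, then $\exp(-H[\nu])$ is a nonconstant singular inner function.

**Proof of Theorem 1.** Define trigonometric polynomials by

$$
R_1=1,\qquad R_{k+1}(e^{it})=R_k(e^{it})\,(1+\cos 2N_kt).
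$$

Clearly $0\le R_k\le 2^k$. By induction, $R_k$ has degree less than $N_k$, and all frequencies of $R_{k+1}-R_k=R_k\cos 2N_kt$ lie in the range $N_k<|n|<3N_k$. Hence the $R_km$ are probability measures, and each of their Fourier coefficients is eventually constant in $k$. They therefore converge weak-* to a probability measure $\mu$, and

$$
\hat\mu(n)=\hat R_k(n)\qquad\text{for } |n|\le N_k. \tag{2}
$$

In particular, $\hat\mu(2N_k)=\hat R_{k+1}(2N_k)=\tfrac12$ for every $k$. By the Riemann–Lebesgue lemma, the singular part $\mu_s$ in the Lebesgue decomposition $\mu=\mu_a+\mu_s$ is nonzero. Put

$$
\theta=\exp(-H[\mu_s]),\qquad u_k=\exp H[R_km-\mu]=\theta\cdot\exp H[R_km-\mu_a].
$$

Since $R_km-\mu_a\le2^km$, we have $u_k\in\theta H^\infty$ and $|u_k|\le e^{2^k}$. By (2), $u_k(z)=1+O(z^{N_k+1})$ at the origin.

Every $f\in K_\theta$ is orthogonal to $z^ju_k$. Written in terms of coefficients, this says

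$$
\hat f(j)=-\sum_{n>N_k}\hat f(n+j)\,\overline{\hat u_k(n)}. \tag{3}
$$

By Cauchy–Schwarz, $|\hat f(j)|\le\|u_k\|_2\,E_{N_k}(f)\le e^{2^k}E_{N_k}(f)$. ∎

**Proof of Theorem A.** Given a positive sequence $\varepsilon_N\to0$, choose $N_k$ growing so fast that $N_{k+1}\ge3N_k$ and $e^{2^k}\varepsilon_{N_k}\to0$. Letting $k\to\infty$ in (1) shows that the only $f\in K_\theta$ with $E_N(f)=O(\varepsilon_N)$ is $f=0$.

For (a), take $\varepsilon_N=\lambda_N^{-1/2}$. This works because

$$
E_N(f)^2\le\lambda_N^{-1}\sum_n\lambda_n|\hat f(n)|^2 .
$$

For (b), take $\varepsilon_N=\omega(1/N)$. With $r=1-1/N$ we have $r^n\le\frac12$ for $n>N$, so

$$
E_N(f)^2\le4\sum_n(1-r^n)^2|\hat f(n)|^2=4\int_{\mathbb T}|f(\zeta)-f(r\zeta)|^2\,dm(\zeta)\le4C^2\omega(1/N)^2 .
$$

This proves both parts. ∎

The same proof applies to any Banach space $X$ compactly embedded in $H^2$, since $E_N\to0$ uniformly on the unit ball of $X$.

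## 3. Two complements

### 3.1. Slow decay

The lower bound for $|\theta|$ that is the input to [7] was not used above, but our construction also yields it.

**Proposition 2 (Ransford [8]).** *If $w:[0,1)\to(0,1)$ decreases to $0$, there is a nonconstant singular inner function $\theta$ with $|\theta(z)|\ge w(|z|)$ on $\mathbb D$.*

*Proof.* Choose $r_k\uparrow1$ with $\log(1/w(r_k))\ge2^{k+1}+1$. Run the construction of Section 2 with $N_k$ so large that $2\sum_{n>N_k}r_k^n\le1$. Since

$$
H[\mu]-H[R_km]=2\sum_{n>N_k}\hat\mu(n)z^n ,
$$

we get $\log(1/|\theta|)\le\operatorname{Re}H[\mu]\le2^k+1$ for $|z|\le r_k$. Thus $|\theta(z)|\ge w(r_k)\ge w(|z|)$ whenever $r_k\le|z|\le r_{k+1}$. To cover $|z|\le r_1$ as well, replace $\theta$ by $\theta^c$, where $0<c\le1$ and $e^{-3c}\ge w(0)$. ∎

### 3.2. Rearranged coefficients

By giving the cosines small amplitudes, we can also exclude decay of the Taylor coefficients after rearrangement. Let

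$$
\sigma_N(f)=\inf_{\#A\le N}\Big(\sum_{n\notin A}|\hat f(n)|^2\Big)^{1/2},
$$

where $A$ runs over sets of nonnegative integers.

**Theorem 3.** *For every positive sequence $\varepsilon_N\to0$, there is a nonconstant singular inner function $\theta$ such that no nonzero $f\in K_\theta$ satisfies $\sigma_N(f)=O(\varepsilon_N)$.*

*Proof.* **Construction.** Put $M_k=e^{2^k}$, and choose positive integers $L_k\to\infty$ with $M_k\varepsilon_{L_k}\to0$. Choose a nonincreasing sequence $a_k\in(0,1]$ such that

$$
\sum_k a_k^2=\infty,\qquad \liminf_{k\to\infty}M_k\sqrt{L_k}\,a_k=0. \tag{4}
$$

For example, make it constant on consecutive blocks. At the first index $k$ of a block, pick a value no larger than the preceding one or than $(kM_k\sqrt{L_k})^{-1}$, and keep it for at least $a_k^{-2}$ terms.

Now set

$$
R_1=1,\qquad R_{k+1}=R_k\,(1+a_k\cos2N_kt),\qquad v_{k,l}=\exp H[(R_k-R_l)m]\quad(k\le l).
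$$

Each $v_{k,l}$ is the exponential of a polynomial, and the only frequencies involved in its definition are $N_1,\dots,N_{l-1}$. Starting from $N_1=1$, we can therefore choose $N_l\ge3N_{l-1}$ inductively so that

$$
|\hat v_{k,l}(n)|\le a_l\qquad\text{for all } n>N_l,\ k\le l. \tag{5}
$$

Define $\mu$, $\theta$ and $u_k$ as in Section 2. Then (2), (3) and the bound $|u_k|\le M_k$ hold with the same proofs.

**The function $\theta$ is nonconstant.** In fact $\mu$ is singular. This is classical [11, Chapter V, §7], and we recall a standard proof. The recursion and (2) give

$$
\hat\mu(2N_k)=\frac{a_k}2,\qquad \hat\mu(2N_l-2N_k)=\frac{a_ka_l}4\quad(k<l).
$$

So the functions $\zeta^{2N_k}-a_k/2$ are orthogonal in $L^2(\mu)$ and have norm at most $1$. With $s_l=\sum_{k\le l}a_k^2$ and $T_l=s_l^{-1}\sum_{k\le l}a_k\zeta^{2N_k}$, it follows that

$$
\int|T_l|^2\,dm=\frac1{s_l},\qquad \int\Big|T_l-\frac12\Big|^2d\mu\le\frac1{s_l}.
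$$

Since $s_l\to\infty$, a subsequence of $(T_l)$ tends to $0$ almost everywhere for $m$ and to $\frac12$ almost everywhere for $\mu$. Hence $\mu\perp m$.

**The coefficients of $u_k$ are small.** Let $n>N_k$, and take $l\ge k$ with $N_l<n\le N_{l+1}$. Since $u_k=v_{k,l+1}u_{l+1}$ and $u_{l+1}=1+O(z^{N_{l+1}+1})$, we have $\hat u_k(n)=\hat v_{k,l+1}(n)$.

On $\mathbb T$, the exponents of $v_{k,l}$ and $v_{k,l+1}$ differ by

$$
H[(R_{l+1}-R_l)m](\zeta)=a_l\,\zeta^{2N_l}R_l(\zeta),
$$

which has $L^1(m)$ norm $a_l$. Both exponents take values in the half-plane $\operatorname{Re}s\le2^k$, where $e^s$ is $M_k$-Lipschitz. Thus $\|v_{k,l+1}-v_{k,l}\|_1\le M_ka_l$, and (5) gives

$$
|\hat u_k(n)|\le M_ka_l+a_l\le2M_ka_k. \tag{6}
$$

**Conclusion.** Let $f\in K_\theta$ and $\#A\le L_k$. Split the sum in (3) according to whether $n+j\in A$. Use (6) on the terms with $n+j\in A$, and $\|u_k\|_2\le M_k$ on the rest. Applying Cauchy–Schwarz and taking the infimum over $A$ gives

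$$
|\hat f(j)|\le2M_ka_k\sqrt{L_k}\,\|f\|_2+M_k\,\sigma_{L_k}(f).
$$

If $\sigma_N(f)=O(\varepsilon_N)$, the right side has lower limit $0$, by (4) and the choice of $L_k$. Hence $f=0$. ∎

Let $\ell^p_a$ be the space of analytic functions on $\mathbb D$ whose Taylor coefficients lie in $\ell^p$.

**Corollary 4.** *There is a nonconstant singular inner function $\theta$ such that $K_\theta\cap\ell^q_a=\{0\}$ for all $1\le q<2$. Its polynomial multiples are dense in $\ell^p_a$ for all $2<p<\infty$.*

*Proof.* If $f\in\ell^q_a$, its $n$th largest coefficient in modulus is $O(n^{-1/q})$, so $\sigma_N(f)=O(N^{1/2-1/q})$. The first assertion follows from Theorem 3 with $\varepsilon_N=1/\log(N+1)$.

A bounded functional on $\ell^p_a$ has the form $g\mapsto\sum_n\hat g(n)\overline{\hat f(n)}$ with $f\in\ell^q_a\subset H^2$, where $1/p+1/q=1$. If it annihilates every $z^j\theta$, then $f\in K_\theta$, so $f=0$. The Hahn–Banach theorem gives the second assertion. ∎

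The two conclusions of Corollary 4 are the subjects of the closing questions in [7], and both are known by other methods. The case $q=1$ was noted by Limani and Malman [6], using a cyclic singular inner function in the Bloch space. Cyclicity in $\ell^p_a$ was proved by Dayan and Seco [3], using Besov spaces and martingale estimates.
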